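# SAT Backdoors: The Complexity of Computing Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backdoor depth measures the distance of a CNF formula to a tractable class, allowing different components to use different backdoor variables. Dreier, Ordyniak, and Szeider gave an FPT algorithm that, on formulas of backdoor depth $d$ into Horn, dual Horn, or Krom, finds a backdoor of depth $2^{2^{O(d)}}$. We show that these classes behave very differently. For Krom, backdoor depth can be computed exactly in FPT time. For Horn and dual Horn, depth $2^{O(\sqrt d\log d)}$ can be achieved in FPT time, while depth $2^{o(\sqrt d)}$ cannot unless FPT = W[1].

## 1 Introduction

A standard way to exploit structure in a SAT instance is to branch on a few variables until the formula falls into a tractable class $\mathcal C$. Such variables form a *backdoor* [13]. Mählmann, Siebertz, and Vigny [10] proposed to treat the connected components that arise during branching independently, and to count only the variables assigned along one branch. The resulting parameter is the *backdoor depth* $\mathrm{depth}_{\mathcal C}(F)$. It is witnessed by a *component backdoor tree*, which decides satisfiability in time exponential only in the depth of the tree.

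The difficulty lies in finding the tree. Mählmann et al. gave an FPT approximation for the class of variable-free formulas. Dreier, Ordyniak, and Szeider [6] extended this to a family of classes $\mathcal C_{\alpha,s}$ containing Horn, dual Horn, and Krom. In time $2^{2^{2^{O(d)}}}\|F\|$, their algorithm finds a tree of depth $2^{2^{O(d)}}$ or concludes that $\mathrm{depth}_{\mathcal C}(F)>d$. To our knowledge, no better approximation and no hardness of approximation was known.

### New Results

We settle for all three classes whether the exact problem is fixed-parameter tractable.

**Main Result 1 (Theorem 6).** *Deciding whether $\mathrm{depth}_{\mathrm{Krom}}(F)\le d$, and finding a tree of that depth, is fixed-parameter tractable in $d$.*

For Horn the answer is negative, and we determine the best FPT approximation up to a logarithmic factor in the exponent.

**Main Result 2 (Theorems 10 and 11).** *For Horn and dual Horn, an FPT algorithm finds a tree of depth $2^{O(\sqrt d\log d)}$ or concludes that the backdoor depth exceeds $d$. Unless FPT = W[1], no FPT algorithm achieves a computable bound of the form $2^{o(\sqrt d)}$.*

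Both algorithms start from a simple approximation that applies to every class considered in [6].

**Main Result 3 (Theorem 2).** *For every class $\mathcal C_{\alpha,s}$, depth $d^{O(d)}$ can be achieved in time $2^{d^{O(d)}}\|F\|^{O(1)}$.*

Our algorithms are polynomial in $\|F\|$, whereas that of [6] is linear. The dependence on $d$ in Main Results 1 and 2 is computable but very large.

### Approach and Techniques

We work with the splitter game of [6]. Our first approximation also takes from [6] the idea of assigning the variables at the junctions of a growing tree of shortest paths. The stronger results use important separators [2, 11] and treewidth reduction [12] to restrict the splitter to boundedly many variables. The algorithm for Krom alternates between candidate solutions and counterexamples, following the progressive exploration scheme of Fabiański et al. [8]. The lower bound is a reduction from gap set cover [9].

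## 2 Preliminaries

### 2.1 Satisfiability and base classes

Fix a nonempty $\alpha\subseteq\{+,-\}$ and $s\in\mathbb N$. An *$\alpha$-literal* is a literal whose sign lies in $\alpha$, and its variable *$\alpha$-occurs* in the clause. The class $\mathcal C_{\alpha,s}$ consists of the formulas with at most $s$ $\alpha$-literals per clause. Thus Horn is $\mathcal C_{\{+\},1}$, dual Horn is $\mathcal C_{\{-\},1}$, and Krom is $\mathcal C_{\{+,-\},2}$.

Let $\rho$ be a partial assignment of $|\rho|$ variables. A clause is *alive* if $\rho$ does not satisfy it. It is *bad* if it is alive and has more than $s$ unassigned $\alpha$-literals. We identify the clauses of $F[\rho]$ with the alive clauses of $F$.

The *primal graph* of $F[\rho]$ has all unassigned variables of $F$ as vertices, two being adjacent if they share an alive clause. The *components* of $F[\rho]$ are the vertex sets of the components of this graph. An alive clause belongs to the component containing its unassigned variables.

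A quantity is *bounded* if it is at most a computable function of the parameters at hand.

### 2.2 Tools

For disjoint vertex sets $P,Q$ of a graph $G$, a *$P$–$Q$ separator* is a set $S$, disjoint from $P\cup Q$, that meets all $P$–$Q$ paths. Let $\mathrm{Reach}_S(Q)$ be the set of vertices reachable from $Q$ in $G-S$.

**Important separators** [2, 11]; see [4, Chapter 8]. In FPT time in $p$, one can compute a family $\mathrm{Imp}_p(Q,P)$ of at most $4^p$ $P$–$Q$ separators of size at most $p$ with the following property. For each $P$–$Q$ separator $S$ of size at most $p$, some member $X$ satisfies $\mathrm{Reach}_S(Q)\subseteq\mathrm{Reach}_X(Q)$.

If $S$ is inclusion-minimal, each of its vertices has a neighbor in $\mathrm{Reach}_S(Q)$. In that case $S\subseteq X\cup \mathrm{Reach}_X(Q)$.

**Treewidth reduction** [12, Lemmas 2.8 and 2.11, Corollary 2.10]. Given $G$, a vertex set $Z$, and $p$, one can compute in FPT time in $|Z|+p$ a set $C\supseteq Z$ such that:

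- $C$ contains every minimal separator of size at most $p$ between two vertices of $Z$;
- the torso of $C$ has bounded treewidth.

The *torso* is $G[C]$ with the neighborhood of every component of $G-C$ turned into a clique.

**Courcelle's theorem** [3]. Monadic second-order properties of labeled graphs can be decided in FPT time in the treewidth and the length of the formula.

**Sunflower lemma** [7]. Every sequence of sets of size at most $r$, longer than a computable function of $r$ and $t$, has $t$ members whose pairwise intersections all equal one set, the *kernel*.

## 3 Backdoor Depth

We use the game characterization from [6]. A *position* is a pair $(\rho,K)$, where $K$ is a component of $F[\rho]$. The *connector* first picks a component of $F$. In each round, the *splitter* plays an unassigned variable. The connector then picks its value and a component $K'\subseteq K$ of the new formula. The splitter wins once the current component has no bad clause, or no variable is left in it.

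The number $\mathrm{depth}_{\mathcal C}(F)$ is the least number of rounds in which the splitter can force a win. The tree of all plays against a winning strategy, its *strategy tree*, yields a component backdoor tree of the same depth, and conversely.

We allow the splitter to play outside $K$. Such a move changes neither $K$ nor its clauses, so it can be omitted, and strategy trees contain no such moves. For a node $u$ of a strategy tree, we write $(\rho_u,K_u)$ for its position.

**Observation 1.**

1. *A strategy from $(\rho,K)$ yields one with no more rounds from every position $(\rho',K')$ with $\rho\subseteq\rho'$ and $K'\subseteq K$. This remains true if clauses are deleted.*
2. *If, moreover, the strategy wins in $r$ rounds, starts with $x$, and $x\notin K'$, then the splitter wins from $(\rho',K')$ in $r-1$ rounds.*
3. *In a strategy tree, each variable lies in at most $2^j$ positions at depth $j$.*
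4. *If $\mathrm{depth}_{\mathcal C}(F)\le d$, then each clause has at most $d+s$ $\alpha$-literals.*

*Proof.* For (1), follow the strategy, using the values of $\rho'$ where they are defined. For (2), we may assume that $\rho'$ assigns $x$, since $x\notin K'$; now apply (1) to a child of $(\rho,K)$. For (3), the children of a node for one value are disjoint. For (4), the connector falsifies the literals of the clause and stays in its component. ∎

## 4 A First Approximation

**Theorem 2.** *Fix $\mathcal C=\mathcal C_{\alpha,s}$. Given $F$ and $d$, in time $2^{d^{O(d)}}\|F\|^{O(1)}$ one can find a component backdoor tree of depth $d^{O(d)}$ or conclude that $\mathrm{depth}_{\mathcal C}(F)>d$.*

*Proof.* Reject if some clause has more than $d+s$ $\alpha$-literals. The splitter plays in phases. Phase $i$ starts at a position $(\rho_i,K_i)$ that is not yet won.

1. Pick a bad clause $b_i$ of $K_i$ and start a tree $S_i=\{b_i\}$.
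2. For every $t<i$, extend $S_t$ by a shortest path from $b_i$ to $S_t$ in the variable–clause incidence graph of $F[\rho_t]$.
3. On each new path, take the three vertices nearest to the old tree, including the endpoint (all vertices if there are fewer). Play the variables among them, and all variables that $\alpha$-occur in the clauses among them or in $b_i$. Skip variables that are already assigned.

Phase $i$ takes $O((d+s+1)i)$ rounds.

Let $\delta=1$ if $+\in\alpha$, and $\delta=0$ otherwise. Consider a variable $x$ that is unassigned at the end of a phase. Let $X$ consist of $x$ and the clauses of $F[\rho_t]$ in which $x$ $\alpha$-occurs. Setting $x=\delta$ deletes only vertices of $X$.

The set $X$ has diameter at most two, so the first path of $S_t$ that meets it does so in at most three vertices. No later path meets $X$, since the common vertex would be within distance two of the old tree and $x$ would have been played. Hence $X$ meets $S_t$ in at most three vertices, each of degree at most two. It follows that:

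(∗) Setting at most $d$ such variables to $\delta$ breaks $S_t$ into at most $3d+1$ pieces, and the clauses $b_i$ chosen so far stay bad in $F[\rho_t]$.

*Claim.* Let $I$ be a finite set of phases and $t\le\min I$. Let $\sigma$ assign $\delta$ to at most $d-r$ variables that are unassigned at the end of phase $\max I$. Suppose that all $b_i$ with $i\in I$ belong to a position $(\rho_t\cup\sigma,B)$ that can be won in $r$ rounds. Then $|I|\le(6d+3)^r$.

We use induction on $r$. If the position is already won, then $I=\emptyset$. Otherwise let $x\in B$ be a winning first move. There are three kinds of phases in $I$.

- Phases at whose end $x$ is unassigned. By (∗), their clauses $b_i$ lie in at most $3d+1$ components of $F[\rho_t\cup\sigma\cup\{x=\delta\}]$.
- At most one phase $t'$ in which $x$ is played.
- Phases after $t'$. By (∗) for $S_{t'+1}$, their clauses lie in at most $3d+1$ components of $F[\rho_{t'+1}\cup\sigma]$.

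All these components are inside $B$ and avoid $x$, so they can be won in $r-1$ rounds. Thus $|I|\le1+(6d+2)(6d+3)^{r-1}$, proving the claim.

If $\mathrm{depth}_{\mathcal C}(F)\le d$, every play therefore has at most $(6d+3)^d$ phases. We expand all plays and reject if one is longer. Observation 1(3) gives the running time. ∎

## 5 Preservers

The next lemma retains the connections among a few variables while making the backdoor *size* bounded. We regard a subformula $H\subseteq F$ as a formula on all variables of $F$.

**Lemma 3.** *Given $F$ with a strategy tree of depth $D$, a variable set $Z$, and $q$, one can compute in FPT time in $D+|Z|+q$ a subformula $H$ and a bounded set $A\supseteq Z$ such that:*

1. *every clause of $H$ has at most $s$ $\alpha$-literals on variables outside $A$, and $H$ contains all clauses of $F$ with only variables from $Z$;*
2. *for $|\rho|\le q$ and unassigned $a\in Z$, the components of $a$ in $F[\rho]$ and in $H[\rho]$ contain the same variables of $Z$, and one has a bad clause if and only if the other does.*

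*Proof.* A *target* is a variable or the symbol "bad". We say that $a$ *reaches* a target if its component contains that variable, or a bad clause, respectively.

We recursively process pairs $(R,B)$, where $R\subseteq F$ and we know a strategy of at most $j$ rounds for $R[\tau]$ for each $\tau\colon B\to\{0,1\}$. We start with $(F,Z)$ and $j=D$.

Keep all clauses of $R$ that have only variables from $B$. For each $\tau\colon B\to\{0,1\}$, call the set of clauses of a component of $R[\tau]$ a *part*. Distinct parts for the same $\tau$ share no variable outside $B$. For each $\theta\subseteq\tau$, each $a\in B\setminus\mathrm{dom}\,\theta$, and each target in $B\cup\{\text{bad}\}$, mark $q+1$ parts $R'$ in which $a$ reaches the target under $\theta$. Mark all such parts if there are fewer.

If a marked part satisfies $R'[\tau]\in\mathcal C$, keep it. Otherwise let $r$ be the first move of its strategy and process $(R',B\cup\{r\})$. Every assignment of $B\cup\{r\}$ turns $R'$ into a subformula of $R'[\tau\cup\{r=\epsilon\}]$ for some $\epsilon$, so $j$ decreases.

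Let $H$ consist of the kept clauses and let $A$ be the union of all sets $B$. The recursion has bounded size, and (1) holds.

For (2), suppose that $a\in B$ reaches a target in $B\cup\{\text{bad}\}$ in $R[\rho]$. We show that it also does so using kept clauses, by induction on $j$ and then on the length of a witnessing sequence of clauses.

If an unassigned variable of $B$ occurs in two clauses of the sequence, split it there into two shorter sequences. Otherwise, some $\tau\colon B\to\{0,1\}$ extending $\theta=\rho|_B$ satisfies none of its clauses. The sequence is then a single clause on $B$, which is kept, or it lies in one part for $\tau$.

If that part is unmarked, then $a$ reaches the target under $\theta$ in $q+1$ marked parts. One of them contains no variable of $\mathrm{dom}\,\rho\setminus B$. So in either case $a$ reaches the target under $\rho$ in a marked part. This part is kept or is handled by induction. ∎

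## 6 An Exact Algorithm for Krom

In this section, $\alpha=\{+,-\}$ and $s\le2$. For a set $W$ of clauses, the *$W$-game* is won as soon as the current component has no bad clause from $W$. Observation 1(1) holds for $W$-games as well. We first solve this game for bounded $W$ and then show how to find a suitable $W$.

**Lemma 4.** *Given a connected $F$ with a strategy tree of depth $D$, a set $W\subseteq F$, and $d$, one can find a $d$-round winning strategy for the $W$-game, or conclude that none exists, in FPT time in $D+|W|+d$.*

*Proof.* We may assume that $d\ge1$ and that $W$ contains a bad clause. It suffices to compute a bounded set containing a winning first move if there is one. We can then try its members and recurse on the resulting components with $d-1$.

Clauses have at most $D+s$ variables. Apply Lemma 3 with $Z=\mathrm{var}(W)$ and $q=d$ to obtain $H\supseteq W$ and $A$. A position of the $W$-game matters only through $\rho$ and $K\cap\mathrm{var}(W)$, so we may play on $H$. Every clause of $H$ has at most two variables outside $A$.

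Let $G_\rho$ be the primal graph of $H[\rho]$, and call its vertices in $A$ *terminals*. For a graph $G$ with terminals, let $I(G)$ be the union of all members of $\mathrm{Imp}_{d+1}(Q,P)$ over all ordered bipartitions $(P,Q)$ of the terminals. Using important separators from both sides gives:

(†) A vertex of a minimal $P$–$Q$ separator of size at most $d+1$ lies in $I(G)$ or in a terminal-free component of $G-I(G)$.

*Step 1: Only boundedly many values matter.* Fix $\tau$ and start with $G'=G_\tau$. While some edge $au$ joins a terminal $a$ to a nonterminal $u\notin I(G')$, delete it.

Such a deletion preserves the connectivity among terminals in $G'-S$, for every set $S$ of at most $d$ nonterminals. Otherwise $au$ is a bridge of $G'-S$ with a terminal on the side of $u$. Then $S\cup\{u\}$ separates a bipartition of the terminals that $S$ does not separate. So $u$ lies in a minimal separator, and (†) gives $u\in I(G')$.

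Finally, only boundedly many edges are incident with terminals. Choose a clause of $H[\tau]$ giving rise to each, and let $Y_\tau$ be the set of variables of these clauses. If $\pi$ assigns at most $d$ variables outside $A\cup Y_\tau$, then

$$G'-\mathrm{dom}\,\pi\ \subseteq\ G_{\tau\cup\pi}\ \subseteq\ G_\tau-\mathrm{dom}\,\pi .$$

Here we use that a clause joining two nonterminals has no third variable outside $A$. All three graphs therefore have the same connectivity among terminals.

Let $Z_0=A$, and obtain $Z_{i+1}$ from $Z_i$ by adding $Y_\tau$ for all partial assignments $\tau$ of $Z_i$. Put $Z^*=Z_{d+1}$. For $|\rho|\le d$, take the least $i\le d$ such that $\mathrm{dom}\,\rho$ avoids $Z_{i+1}\setminus Z_i$. The terminals are connected in $G_\rho$ exactly as in $G_{\rho|_{Z_i}}-(\mathrm{dom}\,\rho\setminus Z_i)$. Hence the splitter can ignore the values of all variables outside $Z^*$.

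*Step 2: Locating the first move.* A winning strategy that ignores these values starts with a fixed sequence $S$ of variables outside $Z^*$. Follow it until $\mathrm{var}(W)$ is disconnected or a variable $z\in Z^*$ is played. The connector can prevent a win before this happens.

In the second case, $z$ can be moved in front of $S$. In the first case, $S$ contains a nonempty minimal separator of a bipartition of $A$ in $G_\emptyset$, and any vertex of this separator can be moved to the front. In both cases, the positions reached after these moves are also reachable in the original order.

Put $X=I(G_\emptyset)$, and let $\Gamma$ be the union of the terminal-free components of $G_\emptyset-X$. By (†), some winning first move lies in $Z^*\cup X\cup\Gamma$.

*Step 3: Representatives in $\Gamma$.* A clause meeting $\Gamma$ has no terminal, so it has at most two variables. Let $G^\circ$ be the graph on $\Gamma\cup X$ formed by the edges with an end in $\Gamma$. For every $\rho$, the graph $G_\rho$ is the union of $G^\circ-\mathrm{dom}\,\rho$ and a graph that depends only on $\rho$ outside $\Gamma$.

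For $U\subseteq\Gamma\cup X$, let $\mathrm{tp}_0(U)$ consist of $U\cap X$ and the partition of $X\setminus U$ by the components of $G^\circ-U$. Define

$$\mathrm{tp}_{j+1}(U)=\bigl(\mathrm{tp}_j(U),\ \{\mathrm{tp}_j(U') : U\subseteq U'\subseteq\Gamma\cup X,\ |U'\setminus U|\le1\}\bigr).$$

Suppose two assignments agree outside $\Gamma$, and their domains within $\Gamma\cup X$ have the same $\mathrm{tp}_j$. Then they are equivalent for the next $j$ rounds of the $W$-game. Indeed, moves outside $\Gamma$ are copied, and a move in $\Gamma$ is matched by a move in $\Gamma$, or a pass, with the same resulting $\mathrm{tp}_{j-1}$. So we need only one $v\in\Gamma$ for each of the boundedly many values of $\mathrm{tp}_{d-1}(\{v\})$.

To compute these types, apply treewidth reduction to $(G^\circ,X,d)$, obtaining $C$. For $|U|\le d$ we have $\mathrm{tp}_0(U)=\mathrm{tp}_0(U\cap C)$, and the latter can be evaluated in the torso. Thus vertices outside $C$ act as passes. Each type is definable in monadic second-order logic on the torso, so Courcelle's theorem applies. ∎

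**Lemma 5.** *Given a connected $F$ with a strategy tree $T$ of depth $D$, and $d$, one can compute in FPT time in $D+d$ either a $d$-round winning strategy, or a bounded set $W$ such that the splitter cannot win the $W$-game in $d$ rounds.*

*Proof.* We use induction on $d$. The case $F\in\mathcal C$ is trivial. Otherwise let $W$ consist of one bad clause and repeat the following.

1. Apply Lemma 4. If there is no strategy, return $W$. Otherwise let $\mathcal S$ be the strategy tree, stopped as soon as the $W$-game is won.
2. Recurse on each position of $\mathcal S$ at depth $j\ge1$, with budget $d-j$. If all calls at depth one return strategies, combine them and return the result.
3. Otherwise there is a root-to-leaf play of $\mathcal S$ on which all calls fail, because a failing inner position has a failing child. Add to $W$ the sets returned along this play and one bad clause of its last position.

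We show that the number of iterations is bounded. Together with Observation 1(3), this bounds both $|W|$ and the running time.

Write $(\rho_i^j,K_i^j)$, for $0\le j\le k_i$, for the play of iteration $i$. Let $b_i$ be its final bad clause, and put $U_i=\mathrm{dom}\,\rho_i^{k_i}\cup\mathrm{var}(b_i)$. Let $\Sigma_i$ consist of $U_i$ and the nodes $t$ of $T$ with $K_t\cap U_i\neq\emptyset$. These sets have bounded size.

Suppose there are very many iterations, and pass to a large sunflower among the $\Sigma_i$. Let $Z$ consist of the variables in the kernel and the variables played at nodes in the kernel. The root of $T$ is in the kernel, so $Z\ne\emptyset$. The size of $Z$ is bounded independently of the size of the sunflower, and the sets $U_i\setminus Z$ are pairwise disjoint. Moreover:

(‡) For $\tau\colon Z\to\{0,1\}$, a component of $F[\tau]$ with a bad clause meets at most one $U_i$.

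Indeed, if it met two, every node of $T$ containing it would be in the kernel. We could then follow $\tau$ down $T$ to a leaf containing its bad clause, which is impossible.

Let $w=D+s$. By the pigeonhole principle, $w+2$ of the iterations agree on $k_i=k$ and, for every $j$, on $\rho_i^j|_Z$ and $K_i^j\cap Z$. Let $h$ be the earliest. We distinguish two cases.

- *Case 1: some $K_h^j$ avoids $Z$.* Take the least such $j$, which is positive. Put $O=K_h^j$ and $e=j-1$.
- *Case 2: otherwise.* Put $j=e=k$, and let $O$ be the set of variables of $b_h$ not assigned by $\rho_h^k$.

Take a shortest path from $O$ to $Z$ in the primal graph of $F[\rho_h^e]$. Let $c$ be a clause giving its last edge, or $c=b_h$ if it has length zero. Since $c$ has at most $w$ variables, one of the $w+1$ later iterations $i$ has $U_i\setminus Z$ disjoint from $\mathrm{var}(c)$.

If the path has length zero, we are in Case 2. Then $b_h$ is bad under $\rho_i^k$ and contains a variable of $K_i^k\cap Z$. But $b_h\in W$ in iteration $i$, and this position is won in the $W$-game, a contradiction.

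Otherwise extend $\rho_h^j|_Z$ to $\tau\colon Z\to\{0,1\}$. Consider the clauses giving the earlier edges of the path, the clause $b_h$, and, in Case 1, the clauses of $K_h^j$. All their variables in $Z$ are assigned by $\rho_h^j$, and they are alive under $\tau$. They lie in one component of $F[\tau]$, which contains $O$ and in which $b_h$ is bad. By (‡), this component avoids $U_i$.

Consequently the whole path survives in $F[\rho_i^e]$. It ends in $K_h^e\cap Z=K_i^e\cap Z$, so it starts in $K_i^e$.

In Case 2, $b_h$ is thus a bad clause of $(\rho_i^k,K_i^k)$, which is the same contradiction as before.

In Case 1, $K_h^j$ is also a component under $\rho_h^j\cup\rho_i^j$, with the same clauses. It lies in a component $K$ of $F[\rho_i^j]$ with $K\subseteq K_i^{j-1}$. So $(\rho_i^j,K)$ is a position at depth $j$ of the strategy found in iteration $i$. By Observation 1(1), the splitter wins the current $W$-game from $(\rho_h^j,K_h^j)$ in $d-j$ rounds. This contradicts the set added for that position in iteration $h$. ∎

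The $W$-game is never harder for the splitter than the full game. Applying Theorem 2 and then Lemma 5 to each component gives our first main result.

**Theorem 6.** *Let $\mathcal C=\mathcal C_{\{+,-\},s}$ with $s\le2$; in particular, $\mathcal C$ may be Krom. In FPT time in $d$, one can find a component backdoor tree of depth at most $d$ or conclude that none exists.*

## 7 Approximating Backdoor Depth into Horn

We now let $\mathcal C$ be Horn. Dual Horn follows by negating all literals.

Call $Z$ a *backdoor* of $H$ if every clause has at most one positive variable outside $Z$. That variable, if present, is the *head* of the clause. Let $\Pi(\rho)$ be the partition of $Z\setminus\mathrm{dom}\,\rho$ by the components of $H[\rho]$.

In this section, $G_\rho$ is the following graph on the unassigned variables. An alive clause with an unassigned head joins its head to its other unassigned variables. Every other alive clause forms a clique. The components of $G_\rho$ are those of $H[\rho]$, and:

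- setting $y\notin Z$ to $1$ turns $G_\rho$ into $G_\rho-y$;
- assigning a variable of $Z$ only deletes that vertex and some edges.

Setting $y\notin Z$ to $0$ can have far-reaching effects. The first lemma confines them.

**Lemma 7.** *Given a backdoor $Z$ of $H$ and integers $p,M$, one can compute in FPT time in $|Z|+p+M$ a bounded set $Z^+\supseteq Z$ with the following property. For every set $V$ of at most $M$ variables disjoint from $Z^+$, there are sets $V_\theta\subseteq V$, indexed by the partial assignments $\theta$ of $Z$ and increasing with $\theta$, such that:*

1. *no clause of $H[\theta]$ meets both $V_\theta$ and $Z$;*
2. *if $\sigma$ is a partial assignment of $V$, then assigning one more variable of $V_\theta$ increases the number of blocks of $\Pi(\theta\cup\sigma)$ by at most $2p$;*
3. *if $\sigma$ assigns at most $p$ variables of $V$ and has value $1$ outside $V_\theta$, then $\Pi(\theta\cup\sigma)=\Pi(\theta\cup\sigma|_{V_\theta})$.*

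*Proof.* A *pocket* for $\theta$ is a vertex set $\Gamma$ of $G_\theta$, disjoint from $Z$, such that:

- $|N(\Gamma)|\le2p$ and $N(\Gamma)$ avoids $Z\cup V$;
- all neighbors of vertices of $V\cap\Gamma$ lie in $\Gamma$.

A pocket remains a pocket when $\theta$ is extended. We construct a family of pockets for each $\theta$, starting from the families of its restrictions. With $\Omega$ denoting their union, we put $V_\theta=V\cap\Omega$.

*Properties (1) and (2).* Let $y\in V\cap\Gamma$. A clause of $H[\theta]$ containing $y$ has its head in $\Gamma$, or it is headless and lies within $\Gamma$. So its variables lie in $\Gamma\cup N(\Gamma)$, which gives (1).

Every component created by assigning $y$ meets $\Gamma\cup N(\Gamma)$. If it also meets $Z$, then it meets $N(\Gamma)$. This is because a clause with variables inside and outside $\Gamma$ contains a vertex of $N(\Gamma)$, and these vertices stay unassigned. This gives (2).

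*Adding a pocket.* The following step does not refer to $V$. Let $G'=G_\theta-\Omega$ and $B=(Z\setminus\mathrm{dom}\,\theta)\cup N(\Omega)$. Choose a bipartition $(P,Q)$ of $B$. For $j=0,\dots,M$, choose in $G'$

$$X_j\in\mathrm{Imp}_p\Bigl(Q,\ P\cup\bigcup_{i<j}X_i\Bigr),\qquad X'_j\in\mathrm{Imp}_p\Bigl(P,\ Q\cup\bigcup_{i<j}X'_i\Bigr).$$

Add one of the sets $\Gamma_j=\mathrm{Reach}_{X_j}(Q)\cap\mathrm{Reach}_{X'_j}(P)$ to the family. Since $\Gamma_j$ avoids $B$, it has no neighbor in $\Omega$, so $N(\Gamma_j)\subseteq X_j\cup X_j'$.

We allow at most $M$ steps for each $\theta$. There are boundedly many runs. Let $Z^+$ consist of $Z$ and all separators that occur in any run. It remains to show that, while (3) fails, some step adds a pocket containing a new vertex of $V$.

*Property (3).* Suppose it fails for $\sigma$. Put $\sigma^\circ=\sigma|_\Omega$ and $S=\mathrm{dom}\,\sigma\setminus\Omega$. Assigning $\sigma^\circ$ removes only vertices of $\Omega$ and edges meeting $\Omega$, and it adds edges only inside $\Omega$.

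Deleting $S$ disconnects two vertices of $Z$ in $G_{\theta\cup\sigma^\circ}$. Cut a path between them at the vertices of $B$. The ends of some subpath are separated by $S$. Its interior meets $S$ and avoids $B$, so it avoids $\Omega$, and the subpath lies in $G'$.

Hence $S$ separates two vertices of $B$ that are connected in $G'$. Shrink $S$ to a nonempty minimal $P$–$Q$ separator in $G'$ for some bipartition $(P,Q)$ of $B$, and fix $y\in S$.

Inductively choose $X_j$ with $\mathrm{Reach}_S(Q)\subseteq\mathrm{Reach}_{X_j}(Q)$. This is possible because each earlier $X_i$ avoids $\mathrm{Reach}_S(Q)$, and also avoids $S\subseteq V$, so $S$ separates it from $Q$. As $y$ has a neighbor in $\mathrm{Reach}_S(Q)$ and $y\notin X_j$, we have $y\in\mathrm{Reach}_{X_j}(Q)$. Choose $X_j'$ symmetrically. Then $y\in\Gamma_j$ for every $j$.

If $v\in\Gamma_j$ has a neighbor in $X_j$, then $v\notin\mathrm{Reach}_{X_{j'}}(Q)$ for all $j'>j$, and hence $v\notin\Gamma_{j'}$. The same conclusion holds for a neighbor in $X_j'$. So each $v\in V$ prevents at most one $\Gamma_j$ from being a pocket. One of the $M+1$ sets is therefore a pocket containing $y$. ∎

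A decision tree on variables outside $Z$ *dominates* a set $Y$ if, for each leaf assignment $\lambda$, the partition $\Pi(\lambda)$ refines $\Pi(a)$ for some $a\colon Y\to\{0,1\}$. A set $Y'$ dominates $Y$ if the complete decision tree on $Y'$ does. Domination is transitive.

**Lemma 8.** *Given a backdoor $Z$ of $H$, a variable set $\Delta$ disjoint from $Z$, and $m$, one can compute in FPT time in $|Z|+m$ a bounded family of decision trees on $\Delta$ such that every $Y\subseteq\Delta$ with $|Y|\le m$ is dominated by a member of depth at most $|Y|$.*

*Proof.* We use induction on $m$. The family always contains the trivial tree, which suffices if $m=0$ or $\Delta=\emptyset$. Apply treewidth reduction to $(G_\emptyset,Z,m)$, obtaining $C$. If $Y$ avoids $C$, then setting all of $Y$ to $1$ leaves $\Pi$ unchanged, so the trivial tree dominates $Y$.

*Construction.* Build a hierarchy of subsets of $\Delta$, with root $\Delta$. For a member $E$ meeting $C$, a tree decomposition of the torso provides a bounded set $X$ and a partition $(B_1,B_2)$ of the vertices of $G_\emptyset-X$. There are no edges between $B_1$ and $B_2$, and each contains at most two thirds of $E\cap C$. The children of $E$ are $E\cap B_1$ and $E\cap B_2$. The hierarchy has depth $O(\log n)$, where $n$ is the number of variables.

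For each such $E$, put $\hat Z=Z\cup X$ and compute $\hat Z^+$ by Lemma 7 with $p=M=m$. Let $H_1$ arise from $H$ by deleting all literals on $B_2$, and define $H_2$ symmetrically. Add two kinds of trees to the family.

- (a) Trees with a root $y\in E\cap\hat Z^+$, whose subtrees come from the recursive calls $(H[y=\epsilon],Z,E\setminus\{y\},m-1)$.
- (b) A tree from the call $(H_1,\hat Z,E\cap B_1,m-1)$, with a tree from the call $(H_2,\hat Z,E\cap B_2,m-1)$ attached at all its leaves.

Discard trees of depth above $m$. Retain one tree for each combination of depth and set of leaf partitions, so that the family is bounded.

The sets passed to the recursive calls have total size at most $f|\Delta|\log n$, with $f$ bounded. Since $(\log n)^m\le f'(m)\,n$ for a computable $f'$, the running time is FPT.

*Correctness.* Given $Y$, take a deepest $E$ such that some $Y'\subseteq Y\cap E$ dominates $Y$. We may assume that $Y'$ meets $C$. If $Y'$ meets $\hat Z^+$, a tree of kind (a) dominates it by induction.

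Otherwise apply Lemma 7 to $\hat Z$ with $V=Y'$, and put $Y^\circ=V_\emptyset$. By property (3), $Y^\circ$ dominates $Y'$. By the choice of $E$, both $Y^\circ\cap B_1$ and $Y^\circ\cap B_2$ are nonempty. So each has at most $m-1$ elements.

Every clause meeting both $B_1$ and $B_2$ contains a variable of $X$. Thus, for assignments $\lambda_i$ within $E\cap B_i$, the partition of $\hat Z$ in $H[\lambda_1\cup\lambda_2]$ refines the join of its partitions in $H_1[\lambda_1]$ and $H_2[\lambda_2]$. Equality holds if no assigned variable shares a clause with $X$. By property (1), this is the case for assignments of $Y^\circ$.

Combining trees that dominate $Y^\circ\cap B_1$ in $H_1$ and $Y^\circ\cap B_2$ in $H_2$ therefore gives a tree of kind (b) that dominates $Y^\circ$. Its depth is at most $|Y^\circ|$. ∎

We now simulate an unknown optimal strategy, about $\sqrt d$ levels at a time. Put

$$c=2d^2+1,\qquad k=\lceil\sqrt d\,\rceil,\qquad h(d)=2(2c^2)^k .$$

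**Lemma 9.** *Given a backdoor $A$ of $H$ and $d\ge1$, one can find in FPT time in $|A|+d$ a winning strategy with at most $h(d)$ rounds, or conclude that $\mathrm{depth}_{\mathrm{Horn}}(H)>d$.*

*Proof.* We compute a bounded set of variables with which the splitter wins in $h(d)$ rounds whenever $H$ has depth at most $d$. Exhaustive search over these moves then proves the lemma.

Let $M=2^d|A|$, $m=(2c)^k$, and $Z_0=A$. Obtain $Z_{i+1}$ from the set $Z_i^+$ of Lemma 7, with $p=d$, by the following addition. For each partial assignment $\theta$ of $Z_i$ and each $z\in A$, add the heads (relative to $Z_i$) of the bad clauses of $H[\theta]$ containing $z$, provided there are at most $d$ such heads.

The allowed moves are $Z_M$ and the variables of the families from Lemma 8 for
$$(H[\theta],\ Z_i\setminus\mathrm{dom}\,\theta,\ \mathrm{var}(H)\setminus Z_i,\ m),$$
over all $i\le M$ and all partial assignments $\theta$ of $Z_i$.

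Let $T$ be a strategy tree of depth at most $d$ for the starting component. Each inner position has a bad clause and hence a variable of $A$. By Observation 1(3), $T$ plays at most $M$ variables. For some $i\le M$, none of them is in $Z_{i+1}\setminus Z_i$. Put $Z=Z_i$, let $V$ be the set of variables played by $T$ outside $Z$, and take the sets $V_\theta$ from Lemma 7.

*Active nodes.* During the actual play, let $\theta$ be the current assignment restricted to $Z$. Let $L$ be the set of variables of $A$ in the current component. Then $L$ lies in one block of $\Pi(\theta)$.

For a node $u$ of $T$, write $\sigma_u=\rho_u|_V$. Call $u$ *compatible* if $\rho_u|_Z\subseteq\theta$ and $\sigma_u$ has value $1$ outside $V_\theta$. Call it *active* if, in addition, $K_u$ meets $L$. The assignment $\sigma_u$ is used only in the analysis and need not agree with the actual play. Compatible nodes stay compatible, and $L$ only shrinks.

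For compatible $v$, properties (2) and (3) show that $\Pi(\theta\cup\sigma_v)$ has at most $2d^2$ more blocks than $\Pi(\theta)$. So among the children of a node for one value, at most $c$ meet $L$ when they become compatible. Hence each node has at most $2c$ children that are ever active. At most $m$ descendants at distance less than $k$ from a given node are ever active.

*Processing a node.* We maintain a list of compatible nodes whose components cover $L$, initially just the root. An inner node $u$ on the list is processed as follows. Call its active inner descendants at distance less than $k$, including $u$ itself if active, *relevant*.

1. While the move of some relevant node is an unassigned variable of $Z$, play that variable.
2. Let $Y$ be the set of moves of relevant nodes that lie in $V_\theta$. Play a tree from Lemma 8 that dominates $Y$ in $H[\theta]$, reusing the values of variables already assigned.

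Each step takes at most $m$ rounds, and the second does not change $\theta$. Afterwards $L$ lies in one block of $\Pi(\theta\cup a)$ for some $a\colon Y\to\{0,1\}$.

For each $z\in L\cap K_u$, walk down from $u$ for $k$ steps or until a leaf is reached, always entering the child containing $z$. Answer moves in $Z$ by $\theta$, moves in $V_\theta$ by $a$, and all others by $1$. The inner nodes passed were relevant when $Y$ was defined, so these answers exist. Replace $u$ on the list by the endpoints, which are compatible.

There are at most $c$ endpoints. Indeed, suppose the walks of $z$ and $z'$ diverge into different children, one of which is $v$. Then $z$ and $z'$ are in different blocks of $\Pi(\theta\cup\sigma_v)$, which equals $\Pi(\theta\cup\sigma_v|_{V_\theta})$ by property (3). They are therefore in different blocks of its refinement $\Pi(\theta\cup a\cup\sigma_u|_{V_\theta})$. By property (2), this partition has at most $2d^2$ more blocks than $\Pi(\theta\cup a)$. So at most $c$ of its blocks meet $L$.

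Since $k^2\ge d$, the list contains only leaves after at most $1+c+\dots+c^{k-1}\le c^k$ nodes have been processed. This takes at most $2mc^k=h(d)$ rounds.

*The final position is won.* Otherwise it has a bad clause, which contains some $z\in L$. Let $u$ be a leaf on the list with $z\in K_u$. No bad clause of $H[\theta]$ containing $z$ is bad under $\rho_u$. By property (1), $\sigma_u$ assigns only the value $1$ to variables of such a clause. So each such clause has a head, and this head lies in $\mathrm{dom}\,\sigma_u\subseteq V$.

There are thus between one and $d$ such heads. They were added to $Z_{i+1}$, which is disjoint from $V$, a contradiction. ∎

**Theorem 10.** *For Horn and dual Horn, one can find in FPT time in $d$ a component backdoor tree of depth $2^{O(\sqrt d\log d)}$, or conclude that the backdoor depth exceeds $d$.*

*Proof.* We achieve depth $h(1)+\dots+h(d)$ by induction on $d$. The case $d=0$ is trivial, and we may assume that $F$ is connected.

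Obtain a strategy tree $T$ of bounded depth $D$ from Theorem 2, or reject. Run the algorithm for $d-1$ on every position of $T$. If it accepts the root, we are done. Call a node *heavy* if it and all its ancestors are rejected. Leaves are not heavy.

If $F$ has depth at most $d$, then every heavy position contains the first move of an optimal strategy, by Observation 1(2). So we may reject if there are more than $2^{D+1}$ heavy nodes. Let $Z$ be the set of variables played at heavy nodes.

Apply Lemma 3 with $q=h(d)$, and apply Lemma 9 to the resulting $H$ and $A$. If $H$ has depth above $d$, so has $F$.

Otherwise follow the strategy for $H$ in the game on $F$, as long as the current component meets $Z$. By Lemma 3(2), its variables in $Z$ identify the corresponding component of $H$. Within $h(d)$ rounds we win or reach a position $(\rho,K)$ with $K\cap Z=\emptyset$.

In the latter case, descend from the root of $T$ through heavy nodes. Answer each move by $\rho$ where it is defined, and by $0$ otherwise. None of these moves lies in $K$, so some child always contains $K$. The first node that is not heavy was accepted for $d-1$. By Observation 1(1), its strategy finishes the game.

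The positions of $T$ have total size at most $2^{D+1}\|F\|$, so the recursion runs in FPT time. ∎

## 8 A Lower Bound for Horn

Karthik C. S., Laekhanukit, and Manurangsi [9] proved the following for dominating set, and hence for set cover. Unless FPT = W[1], there is no computable $\varphi$ and FPT algorithm that finds a cover of size at most $\varphi(k)$ whenever one of size at most $k$ exists.

**Theorem 11.** *Let $g$ be computable with $\log g(d)=o(\sqrt d)$. Unless FPT = W[1], no FPT algorithm finds a component Horn-backdoor tree of depth at most $g(d)$ for every formula of depth at most $d$. The same holds for dual Horn.*

*Proof.* Let $S_1,\dots,S_n\subseteq U$ and $k\ge1$ be an instance of set cover. Compute the least $h\ge1$ with $g(3kh^2)<2^h$, which exists by the assumption on $g$. Put $N=2^h$.

*Construction.* A *bundle* is a set $P$ of $N$ variables, and $\neg P$ is the set of their negations. A *link* from a bundle $Q$ to a bundle $Q'$ uses fresh bundles $P_{i,j}$ and fresh variables $z_i$ and $x_{i,j}$. With $P_{0,n}=Q$, it consists of the Horn clauses

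$$\begin{aligned}
s_i&=\{\neg z_i\}\cup\neg P_{i-1,n}\cup\neg P_{i,0} &&(1\le i\le N),\\
c_{i,j}&=\{x_{i,j}\}\cup\neg P_{i,j-1}\cup\neg P_{i,j} &&(1\le i<N,\ 1\le j\le n),\\
e_{i,u}&=\{z_i\}\cup\{\neg x_{m,j}: i\le m<N,\ u\in S_j\}\cup\neg P_{i,0}\cup\neg Q' &&(1\le i\le N,\ u\in U).
\end{aligned}$$

The clauses $s_1,c_{1,1},\dots,c_{1,n},s_2,\dots,s_N$ form a line starting at $Q$. The *$i$-th family* $\{e_{i,u}:u\in U\}$ leads from just after $s_i$ to $Q'$.

The formula $F$ has bundles $Q_1,\dots,Q_N$, a link from $Q_l$ to $Q_{l+1}$ for each $l<N$, and the bad clauses $b_l=\{p_l,q_l\}\cup\neg Q_l$ for $1\le l\le N$. It can be built in FPT time.

*A small cover gives small depth.* Fix a cover of size at most $k$. We first show that the splitter can cut a link in $hk+1$ rounds by binary search.

Maintain $\ell<r$, starting with $\ell=0$ and $r=N$, such that:

- the families $1,\dots,\ell$ are satisfied;
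- either $r=N$, or some $x_{r,j}$ has value $1$.

At the midpoint $m$, play $x_{m,j}$ for all $S_j$ in the cover. If some answer is $1$, put $r=m$. Otherwise the families $1,\dots,m$ are satisfied, and we put $\ell=m$. After $h$ steps, $r=\ell+1$. Now play $z_r$.

- If $z_r=0$, then $s_r$ is satisfied. All alive families have index at least $r$, so their unassigned variables occur only after $s_r$ on the line, or in $Q'$. The link is cut at $s_r$.
- If $z_r=1$, then the families $1,\dots,r$ are satisfied. For $r=N$, no alive clause of the link meets $Q'$. For $r<N$, some $c_{r,j}$ is satisfied and all alive families start after it. Again the link is cut.

Cutting the middle link $h$ times leaves at most one bad clause in the current component, and one more round removes it. Hence $F$ has depth at most $h(hk+1)+1\le3kh^2$.

*A shallow tree gives a cover.* Take a strategy tree of depth less than $N$. Let the connector answer $0$ on all variables $x_{i,j}$ and $1$ on all others. Collect $S_j$ whenever some $x_{i,j}$ is played in any link.

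Suppose the collected sets miss some $u\in U$. All line clauses are alive, and every bundle has an unassigned variable. In each link some $z_i$ is unassigned, so $e_{i,u}$ is alive. Thus the unassigned variables of $Q_1,\dots,Q_N$ lie in one component. This component has a bad clause, because for some $l$ both $p_l$ and $q_l$ are unassigned.

By staying in this component, the connector avoids losing until the collected sets cover $U$. So this play yields a cover of size less than $N$.

An algorithm as in the statement, run with $d=3kh^2$, would therefore find a cover of size less than $2^h$ whenever one of size at most $k$ exists. Since $h$ is a computable function of $k$, this gives FPT = W[1]. ∎

A decision algorithm yields an optimal tree by trying all first moves. Hence deciding whether $\mathrm{depth}_{\mathrm{Horn}}(F)\le d$ is not fixed-parameter tractable unless FPT = W[1].

## 9 Comparison with Other Approaches

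The table lists the depth guaranteed in FPT time on formulas of backdoor depth $d$.

| Base class | Dreier et al. [6] | This paper | Impossible unless FPT = W[1] |
|---|---|---|---|
| Krom, variable-free | $2^{2^{O(d)}}$ | $d$ | |
| Horn, dual Horn | $2^{2^{O(d)}}$ | $2^{O(\sqrt d\log d)}$ | $2^{o(\sqrt d)}$ |
| any $\mathcal C_{\alpha,s}$ | $2^{2^{O(d)}}$ | $d^{O(d)}$ | |

A given tree of depth $D$ into Horn, dual Horn, or Krom decides satisfiability in time $O(2^D\|F\|)$ [6]. Theorem 2 therefore solves SAT in time $2^{d^{O(d)}}\|F\|^{O(1)}$, lowering the dependence on $d$ from triply to doubly exponential. Recent work on backdoors into forests and into bounded treewidth [1, 5] concerns backdoor size, a different parameter.

## 10 Conclusion

Backdoor depth into Krom is fixed-parameter tractable. For Horn and dual Horn, the best depth achievable in FPT time is $2^{\tilde\Theta(\sqrt d)}$, assuming FPT ≠ W[1].

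We have not closed the factor $\log d$ between the two exponents. Our lower bound also concerns only finding a tree. It leaves open whether SAT can be solved in time $2^{d^{O(1)}}\|F\|^{O(1)}$ on formulas of Horn-backdoor depth $d$ without constructing one.
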